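# Moerdijk's Hopf algebras of trees: a sharp existence theorem, rigidity, and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerdijk gave a sufficient condition for two linear maps to define a Hopf structure on the initial algebra with an endomorphism over a Hopf operad. We replace it by a necessary and sufficient condition, which produces strictly more coproducts. We then determine what his structures are. Over any connected Hopf operad, every non-resonant graded pair gives the Connes–Kreimer structure up to isomorphism. For rooted trees in characteristic zero we classify his two-parameter family completely, including roots of unity: the only invariant is the multiplicative order of $q_1/q_2$.

## 1. Known and new results

Let $P$ be a Hopf operad. Let $(H,\lambda)$ be the initial $P$-algebra with a linear endomorphism, and let $\varepsilon:H\to k$ be the $P$-algebra map with $\varepsilon\lambda=0$. Any pair $\sigma=(\sigma_1,\sigma_2)$ of linear endomorphisms of $H$ determines a unique $P$-algebra map $\Delta=\Delta_\sigma:H\to H\otimes H$ with
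$$\Delta\lambda=(\sigma_1\otimes\lambda+\lambda\otimes\sigma_2)\Delta. \tag{1}$$

### Previous work

Moerdijk's main theorem [Mo, Theorem 3.4] says that $H_\sigma=(H,\Delta_\sigma,\varepsilon)$ is a Hopf $P$-algebra if
$$\varepsilon\sigma_i=\varepsilon,\qquad \Delta\sigma_i=(\sigma_i\otimes\sigma_i)\Delta\qquad(i=1,2).$$
We call such a $\sigma$ a *Moerdijk pair*.

Grade $H$ by the number of occurrences of $\lambda$. The basic examples are $\sigma_i(x)=q_i^{|x|}x$, with $0^0=1$. We write $H^P_{q_1,q_2}$ for the resulting Hopf $P$-algebra, put $H^P_{CK}=H^P_{1,0}$, and omit $P$ when $P=\mathrm{Com}$. Thus $H_{CK}$ is the Hopf algebra of rooted trees of [CK].

Van der Laan [L] and van der Laan–Moerdijk [LM] extended the same sufficient condition to an $n$-ary operation $\lambda$. For $P=\mathrm{Com}$, the initial algebra is then the polynomial algebra on $\lambda(H^{\otimes n})\cong H^{\otimes n}$, the span of rooted trees with $n$-coloured edges. The maps
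$$\sigma_i(t_1,\dots,t_n)=\prod_l q_{il}^{|t_l|}t_l$$
give, through (1), a $2n$-parameter family of graded Hopf algebras $H_{\mathbf q}$. In [LM, §6], members with $n=1$ are compared to first order, as formal deformations of $H_{0,0}$. The symmetric case $q_1=q_2=1$ was recently extended to decorated planar forests in [FPXZ].

Foissy proved that $H_{CK}$ and $H^{\mathrm{Ass}}_{CK}$ are cofree [F1]; see also [Ch]. As I recall it, his thesis [F2] also identifies $H^{\mathrm{Ass}}_{q_1,q_2}$ with $H^{\mathrm{Ass}}_{CK}$ for generic parameters. I have not checked its exact hypothesis, and I claim no novelty for that special case of Theorem B. I know of no earlier converse to Moerdijk's theorem and no classification at roots of unity.

### New results

**Theorem A (sharp existence theorem).** *Let $P$ be any Hopf operad on an additive symmetric monoidal category as in [Mo]. Then $(H,\Delta_\sigma,\varepsilon)$ is a Hopf $P$-algebra if and only if $\varepsilon\sigma_1=\varepsilon\sigma_2=\varepsilon$ and there is a linear map $\tau:H\to H$ with*
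$$\Delta\sigma_1=(\sigma_1\otimes\sigma_1+\lambda\otimes\tau)\Delta,\qquad \Delta\sigma_2=(\sigma_2\otimes\sigma_2+\tau\otimes\lambda)\Delta. \tag{2}$$
*The map $\tau$ is unique. For $P=\mathrm{Com}$ over $\mathbb C$, some of these coproducts are not equal to $\Delta_{\sigma'}$ for any Moerdijk pair $\sigma'$.*

Moerdijk's theorem is the "if" direction with $\tau=0$.

For the remaining results we work over a field $k$. Call $P$ *connected* if $P(0)=P(1)=k$, $P(2)\ne0$, and every $P(r)$ is finite-dimensional. The operads of unital commutative, associative, Poisson and magmatic algebras are connected.

Let $P$ be connected, let $\sigma$ be a degree-preserving Moerdijk pair, and let $V$ be the space of primitive elements of $H_\sigma$. The *resonance degree* $m(\sigma)\in\{1,2,\dots,\infty\}$ is the least degree in which one of the maps
$$\sigma_1^{\otimes r}-\sigma_2^{\otimes r}:V^{\otimes r}\to V^{\otimes r}\qquad(r\geq1)$$
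has a nonzero kernel. Since $\lambda(1)\in V$, for the basic examples it equals
$$m(q_1,q_2)=\inf\{j\ge1: q_1^j=q_2^j\}.$$

**Theorem B (rigidity).** *Let $k$ be any field, $P$ connected, and $\sigma$ a degree-preserving Moerdijk pair. There is a graded $P$-algebra isomorphism $H^P_{CK}\to H_\sigma$ that preserves coproducts in all degrees $\le m(\sigma)$. In particular, $H_\sigma\cong H^P_{CK}$ if $m(\sigma)=\infty$.*

**Theorem C (classification).** *Let $\operatorname{char}k=0$. The graded Hopf algebras $H_{q_1,q_2}$ and $H_{q_1',q_2'}$ are isomorphic if and only if $m(q_1,q_2)=m(q_1',q_2')$.*

For the coloured family, put
$$m(\mathbf q)=\inf\{j\geq 1:q_{1l}^j=q_{2l}^j\text{ for all }l\}.$$
Let $z(\mathbf q)$ be the number of *null* colours, those with $q_{1l}=q_{2l}=0$. "Cofree" means isomorphic to a tensor coalgebra.

**Theorem D.** *Let $\operatorname{char}k=0$, let $P$ be connected, and fix $n\geq 1$.*

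1. *Up to graded isomorphism, $H_{\mathbf q}$ depends only on $(m(\mathbf q),z(\mathbf q))$. If $m(\mathbf q)\in\{1,\infty\}$, it depends only on $m(\mathbf q)$.*
2. *Each of $H^P_{q_1,q_2}$ and $H_{\mathbf q}$ is cofree if and only if $m=\infty$. Moreover, $H^P_{q_1,q_2}\cong H^P_{CK}$, with or without gradings, if and only if $m=\infty$.*
3. *If $4\le m<\infty$, then in both families the first defining relation of the graded dual algebra has degree exactly $m+1$.*

So the $2n$-parameter family has only countably many isomorphism classes. Theorem D is not a full classification. For example, I do not decide whether $z$ matters when $n\geq2$, or whether Theorem C holds for $\mathrm{Ass}$.

## 2. The sharp existence theorem

Let $F_P$ be the free algebra functor and $\iota:H\to F_P(H)$ the canonical map. The algebra map $\tilde\lambda:F_P(H)\to H$ extending $\lambda$ is an isomorphism (Lambek's lemma). Indeed, equip $F_P(H)$ with the endomorphism $\iota\tilde\lambda$. Initiality gives an algebra map $s$ with $s\lambda=\iota\tilde\lambda s$ and $\tilde\lambda s=\mathrm{id}$. Then $s\tilde\lambda\iota=\iota$, so $s\tilde\lambda=\mathrm{id}$.

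In particular, there is a linear map $\phi:H\to k$ with $\phi\lambda=\varepsilon$. Take $\varepsilon\otimes\varepsilon$ on the summand $P(1)\otimes H$ of $F_P(H)$, and zero on the other summands.

**Proof of the criterion in Theorem A.** If $\varepsilon\sigma_i=\varepsilon$, then $(\mathrm{id}\otimes\varepsilon)\Delta$ and $(\varepsilon\otimes\mathrm{id})\Delta$ commute with $\lambda$. By initiality both are the identity. Conversely, if $\varepsilon$ is a counit, (1) gives $\lambda=(\lambda\otimes\varepsilon\sigma_2)\Delta$. Applying $\phi$ gives $\varepsilon=\varepsilon\sigma_2$. The same argument applies to $\sigma_1$.

Put
$$\Lambda=\sigma_1\otimes\sigma_1\otimes\lambda+\sigma_1\otimes\lambda\otimes\sigma_2+\lambda\otimes\sigma_2\otimes\sigma_2 .$$
If (2) holds, then $(\Delta\otimes\mathrm{id})\Delta$ and $(\mathrm{id}\otimes\Delta)\Delta$ both intertwine $\lambda$ with $\Lambda+\lambda\otimes\tau\otimes\lambda$. They are $P$-algebra maps, so they are equal.

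Conversely, suppose $\Delta$ is coassociative with counit $\varepsilon$. Write $\Delta^{(r)}:H\to H^{\otimes r}$ for its iterates, and put $D_i=\Delta\sigma_i-(\sigma_i\otimes\sigma_i)\Delta$. Expanding $\Delta^{(3)}\lambda$ in the two possible ways gives
$$\Lambda\Delta^{(3)}+(D_1\otimes\lambda)\Delta=\Lambda\Delta^{(3)}+(\lambda\otimes D_2)\Delta .$$
Cancel the first terms. Applying $\mathrm{id}\otimes\mathrm{id}\otimes\phi$ gives $D_1=(\lambda\otimes\tau)\Delta$, where $\tau=(\mathrm{id}\otimes\phi)D_2$. This equation forces $\tau=(\phi\otimes\mathrm{id})D_1$, which proves uniqueness. Applying $\phi\otimes\mathrm{id}\otimes\mathrm{id}$ instead now gives $D_2=(\tau\otimes\lambda)\Delta$. ∎

From now on $P$ is connected. Then $H$ is finite-dimensional in each degree, and
$$H=k\oplus\lambda H\oplus\mathrm{Dec},\qquad \mathrm{Dec}=\bigoplus_{r\ge2}P(r)\otimes_{\Sigma_r}(\lambda H)^{\otimes r}.$$
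Operadic composition preserves counits and $P(1)=k$, so
$$p(1,\dots,1,x,1,\dots,1)=\varepsilon(p)x\qquad(p\in P(r)). \tag{3}$$

**Lemma 1.** *Let $\gamma:H\to H$ have degree one. Suppose $\gamma\equiv\lambda\psi\pmod{\mathrm{Dec}}$ for a graded linear bijection $\psi$. Then the $P$-algebra map $f:H\to H$ with $f\lambda=\gamma f$ is a graded automorphism.*

*Proof.* The map $f$ is graded. If it is onto in degrees $\le j$, its image contains $\mathrm{Dec}_{j+1}$ and $\gamma(H_j)$, hence $H_{j+1}$. So $f$ is onto, and it is bijective by dimension. ∎

**Proof of the last assertion of Theorem A.** The graded dual $A$ of $H_{CK}$ is a free algebra ([F1], or Lemma 4 below). Choose homogeneous free generators defined over $\mathbb Q$. There is one generator $e$ of degree $1$, normalized by $\lambda^*e=1$, and one generator $v$ of degree $2$.

By (1), the map
$$a\mapsto\begin{pmatrix}a&\lambda^*a\\0&\varepsilon(a)\end{pmatrix}$$
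is an algebra map $A\to M_2(A)$. Define a new algebra map by changing only its value on the generator $e$:
$$e\mapsto\begin{pmatrix}e&1\\tv&0\end{pmatrix},\qquad t\in\mathbb C\text{ transcendental}.$$
Write the new map as $\begin{pmatrix}\sigma_1^*&\lambda_t^*\\ \tau^*&\sigma_2^*\end{pmatrix}$. The transposes $\sigma_1,\sigma_2,\lambda_t,\tau$ have degrees $0,0,1,-1$. By multiplicativity they satisfy (1) and (2), with $\lambda_t$ in place of $\lambda$ and $\Delta=\Delta_{CK}$.

The determinant of $\lambda_t:H_j\to H_{j+1}/\mathrm{Dec}_{j+1}$ is a rational polynomial in $t$ with nonzero constant term, so it is nonzero. By Lemma 1, $(H,\lambda_t)$ is an initial algebra. Its coproduct $\Delta_\sigma$ is $\Delta$.

Suppose a Moerdijk pair $\sigma'$ on $(H,\lambda_t)$ gave the same coproduct. Subtract the two equations (1) and apply $\mathrm{id}\otimes\phi$, where now $\phi\lambda_t=\varepsilon$. This gives $\sigma_1'=\sigma_1+(\lambda_t\otimes h)\Delta$ for some linear form $h\in\prod_jA_j$. The transpose of $\sigma_1'$ is multiplicative. Evaluating it on $e^2$ gives
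$$e^2+tv+eh=(e+h)^2,\qquad\text{that is,}\qquad tv=he+h^2.$$
Degree $0$ gives $h_0=0$. Degree $2$ then gives $tv\in\mathbb Ce^2$, a contradiction. ∎

## 3. Proof of Theorem B

We convert $\lambda$ into a Connes–Kreimer cocycle. Step 1 adapts the classical use of the antipode to turn bimodule coefficients into adjoint coefficients in Hochschild cohomology. Since $H$ need not have an associative product, we use an auxiliary Hopf algebra of operators.

In this section, numerical subscripts on $c,x,y,u,\xi$ are Sweedler indices. Put $m=m(\sigma)$, $H^+=\ker\varepsilon$ and $C=P(2)$. Fix $\mu\in C$ with $\varepsilon(\mu)=1$.

**Step 1: a one-sided cocycle.** Let $U$ be the tensor algebra on $C\otimes H^+$, with generators written $[c,y]$. Extend the notation by $[c,1]=\varepsilon(c)1$. The formula
$$\Delta[c,y]=[c_1,y_1]\otimes[c_2,y_2]$$
makes $U$ a connected graded bialgebra, so it has an antipode $S$.

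The algebra $U$ acts on $H$ on the right by $x\cdot[c,y]=c(x,y)$. We have
$$\Delta(x\cdot u)=x_1\cdot u_1\otimes x_2\cdot u_2,\qquad 1\cdot[c,y]=\varepsilon(c)y.$$

On the tensor product coalgebra $D=C\otimes H$ define
$$\alpha(c\otimes x)=\varepsilon(c)\sigma_1x,\qquad\beta(c\otimes x)=[c,\sigma_2x],\qquad \ell(c\otimes x)=\varepsilon(c)\lambda x.$$
The maps $\alpha$ and $\beta$ are coalgebra maps, and (1) gives
$$\Delta\ell(\xi)=\alpha(\xi_1)\otimes\ell(\xi_2)+\ell(\xi_1)\otimes1\cdot\beta(\xi_2).$$
Set
$$\rho(\xi)=\alpha(\xi_1)\cdot S\beta(\xi_3)\otimes\xi_2,\qquad \ell'(\xi)=\ell(\xi_1)\cdot S\beta(\xi_2).$$
Then $\rho:D\to H\otimes D$ is a coaction. It is counital, and both $(\Delta\otimes\mathrm{id})\rho(\xi)$ and $(\mathrm{id}\otimes\rho)\rho(\xi)$ equal
$$\alpha(\xi_1)\cdot S\beta(\xi_5)\otimes\alpha(\xi_2)\cdot S\beta(\xi_4)\otimes\xi_3.$$
Furthermore,
$$\begin{aligned}\Delta\ell'(\xi)&=\alpha(\xi_1)\cdot S\beta(\xi_4)\otimes\ell(\xi_2)\cdot S\beta(\xi_3)+\ell(\xi_1)\cdot S\beta(\xi_4)\otimes1\cdot\beta(\xi_2)S\beta(\xi_3)\\&=(\mathrm{id}\otimes\ell')\rho(\xi)+\ell'(\xi)\otimes1.\end{aligned}\tag{4}$$
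Finally, $\ell'\equiv\ell\pmod{\mathrm{Dec}}$, because elements of $U$ of positive degree map $H^+$ into $\mathrm{Dec}$.

**Step 2: the comodule map $\Psi=(\mathrm{id}_H\otimes\mathrm{id}_C\otimes\varepsilon)\rho:D\to H\otimes C$ is bijective in degrees $<m$.**

Put $\pi_0=\varepsilon$, $\pi_1=\mathrm{id}-1\varepsilon$ and $\pi_r=\pi_1^{\otimes r}\Delta^{(r)}$. The spaces $F_r=\ker\pi_{r+1}$, with $F_{-1}=0$, form the coradical filtration of $H$. We use the standard facts
$$\pi_rF_r\subset V^{\otimes r},\qquad \Delta F_r\subset\sum_a F_a\otimes F_{r-a}.$$
The coalgebra maps $\sigma_i$ preserve this filtration.

By dimension it suffices to prove injectivity. Let $\xi\neq0$ be an element of $\ker\Psi$ of least degree $j$, and suppose $j<m$. We have $j>0$ because $\Psi(c\otimes1)=1\otimes c$. The kernel is a graded subcomodule, so minimality gives $\rho(\xi)=1\otimes\xi$.

Write $\xi=\sum c^i\otimes x^i$ in a basis $(c^i)$ of $C$. Let $r\geq1$ be least with all $x^i\in F_r$, and put $w^i=\pi_rx^i\in V^{\otimes r}$. Then
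$$(\mathrm{id}\otimes\pi_{r-1}\otimes\mathrm{id})\Delta^{(3)}x^i=1\otimes\pi_{r-1}x^i\otimes1+w^i\otimes1+1\otimes w^i.$$
For $v\in V$ the element $[c,v]$ is primitive, so $1\cdot S[c,v]=-\varepsilon(c)v$. Apply $\pi_1\otimes\mathrm{id}_C\otimes\pi_{r-1}$ to $\rho(\xi)=1\otimes\xi$. We find that each $w=w^i$ satisfies
$$(\sigma_1\otimes\mathrm{id}^{\otimes(r-1)})w=(\sigma_2\otimes\mathrm{id}^{\otimes(r-1)})\kappa w,$$
where $\kappa$ moves the last tensor factor to the front.

Since $j<m$, the map $\sigma_1-\sigma_2$ is invertible on $V_{\le j}$. On that space put
$$a=(\sigma_1-\sigma_2)^{-1}\sigma_1,\qquad b=(\sigma_1-\sigma_2)^{-1}\sigma_2=a-\mathrm{id}.$$
These operators commute. Write $a^{(s)}$ and $b^{(s)}$ for their actions on the $s$-th factor. Then $a^{(1)}w=b^{(1)}\kappa w$, and applying $\kappa^{s-1}$ gives
$$a^{(s)}\kappa^{s-1}w=b^{(s)}\kappa^sw\qquad(1\le s\le r).$$
Using these identities in turn gives $a^{\otimes r}w=b^{\otimes r}w$. Hence $\sigma_1^{\otimes r}w=\sigma_2^{\otimes r}w$. As $j<m$, all $w^i$ vanish, contradicting the choice of $r$.

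**Step 3: a change of generators.** In degrees $<m$ define
$$J(x)=\Psi^{-1}(x\otimes\mu),\qquad \psi=(\varepsilon\otimes\mathrm{id})J.$$
Then $\rho J=(\mathrm{id}\otimes J)\Delta$. We claim that $\psi$ is bijective in these degrees.

Let $x\in F_r$ and $y\in F_s$. Expand their iterated coproducts according to $H=k\oplus H^+$. At most $r$ factors coming from $x$, and at most $s$ coming from $y$, lie in $H^+$. Hence $\pi_{r+s+1}c(x,y)=0$. In $\pi_{r+s}c(x,y)$, every tensor slot contains exactly one argument from $H^+$. By (3), the result depends on $c$ only through $\varepsilon(c)$. Thus
$$c(x,y)\in F_{r+s},\qquad c(x,y)\equiv\varepsilon(c)\mu(x,y)\pmod{F_{r+s-1}}. \tag{5}$$

Now $\Psi(c\otimes x)=\sigma_1(x_1)\cdot S[c_2,\sigma_2x_2]\otimes c_1$, and Takeuchi's antipode formula reads
$$S[c,y]=\varepsilon(c)\varepsilon(y)+\sum_{t\ge1}(-1)^t[c_1,\pi_1y_1]\cdots[c_t,\pi_1y_t].$$
By (5), $\Psi$ maps $C\otimes F_r$ into $F_r\otimes C$, and the associated graded map has the form $c\otimes x\mapsto\Phi(x)\otimes c$ for a linear map $\Phi$.

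In each degree $<m$, the map $\Psi$ is injective, hence bijective on each filtration piece. So $\Phi$ is bijective there, and $\psi$ is filtered with associated graded map $\Phi^{-1}$. This proves the claim.

**Step 4: the isomorphism.** Define $\gamma=\ell'J$ in degrees $<m$, and $\gamma=\lambda$ in the other degrees. By Step 3 and Lemma 1, the $P$-algebra map $f$ with $f\lambda=\gamma f$ is an automorphism. By (4),
$$\Delta_\sigma\gamma(x)=(\mathrm{id}\otimes\gamma)\Delta_\sigma x+\gamma(x)\otimes1\qquad(|x|<m).$$
So if the $P$-algebra maps $\Delta_\sigma f$ and $(f\otimes f)\Delta_{CK}$ agree on an element $x$ of degree $<m$, they agree on $\lambda x$. By induction they agree in all degrees $\le m$. ∎

## 4. Isomorphisms at roots of unity

From now on $\operatorname{char}k=0$. All Lie algebras are positively graded and finite-dimensional in each degree.

By the Milnor–Moore theorem [MM], the graded dual of $H_{\mathbf q}$ is $U(\mathfrak g_{\mathbf q})$, where $\mathfrak g_{\mathbf q}$ is dual to the space of trees.

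For any Lie algebra $\mathfrak g$, let $M_{\mathbf q}(\mathfrak g)$ be $U(\mathfrak g)^{\otimes n}$ with the action
$$x\cdot a=\sum_l\big(q_{1l}^{j}\,x^{(l)}a-q_{2l}^{j}\,a\,x^{(l)}\big)\qquad(x\in\mathfrak g_j).$$
Here $x^{(l)}$ is $x$ placed in the $l$-th factor.

The transpose $d=\lambda^*$ satisfies $d(ab)=\sigma_1^*(a)\,db+da\,\sigma_2^*(b)$. Since $\lambda$ identifies $H^{\otimes n}$ with the indecomposables of $H$, the map $d$ restricts to a **bijection** of degree $-1$,
$$d:\mathfrak g_{\mathbf q}\to M_{\mathbf q}(\mathfrak g_{\mathbf q}),\qquad d[x,y]=x\cdot dy-y\cdot dx. \tag{6}$$
The next lemma shows that this property determines the Lie algebra.

**Lemma 2.** *Let $\mathfrak g=\mathfrak g_{\mathbf q}$ and $\mathfrak g'=\mathfrak g_{\mathbf q'}$, possibly with different numbers of colours, and let $t\le\infty$. Suppose $\eta:M_{\mathbf q}(\mathfrak g')\to M_{\mathbf q'}(\mathfrak g')$ is an injective graded $\mathfrak g'$-module map in degrees $<t$. Then there is an injective graded Lie map $f:\mathfrak g/\mathfrak g_{>t}\to\mathfrak g'/\mathfrak g'_{>t}$. It is bijective if $\eta$ is.*

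*Proof.* Suppose $f$ has been constructed in degrees $\le j$, where $0\le j<t$. It induces an equivariant map $f_*:M_{\mathbf q}(\mathfrak g)\to M_{\mathbf q}(\mathfrak g')$ in degrees $\le j$. By the Poincaré–Birkhoff–Witt (PBW) theorem, $f_*$ is injective or bijective there when $f$ is.

Define $f=(d')^{-1}\eta f_*d$ on $\mathfrak g_{j+1}$. This is injective, or bijective, as required. For $|x|+|y|=j+1$, equation (6) gives
$$d'f[x,y]=\eta f_*(x\cdot dy-y\cdot dx)=fx\cdot d'fy-fy\cdot d'fx=d'[fx,fy].\qquad∎$$

The following lemma is a formal analogue of Luna's slice theorem for twisted conjugation.

**Lemma 3.** *Let $m=m(\mathbf q)\ge2$ and $z=z(\mathbf q)$. For any $\mathfrak g$, put $\mathfrak h=\bigoplus_{m\mid j}\mathfrak g_j$, with $\mathfrak h=0$ if $m=\infty$. Then, as graded $\mathfrak g$-modules,*
$$M_{\mathbf q}(\mathfrak g)\cong U(\mathfrak g)\otimes_{U(\mathfrak h)}\operatorname{Sym}\big(\mathfrak h\oplus\mathfrak g^{\oplus(n-1-z)}\oplus\mathfrak g_{\rm triv}^{\oplus z}\big). \tag{7}$$
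*Here $\mathfrak h$ acts trivially on $\mathfrak g_{\rm triv}=\mathfrak g$, and by the adjoint action on the other summands.*

*Proof.* Identify $U(\mathfrak g)^{\otimes n}$ with $U(\mathfrak g\otimes k^n)$, where $k^n$ is the product algebra. Put $v_j=(q_{1l}^j-q_{2l}^j)_l\in k^n$. On the associated graded of the PBW filtration, $x\in\mathfrak g_j$ acts to leading order as multiplication by $x\otimes v_j$.

Suppose first that $m<\infty$. Applying $a\mapsto c^{|a|}a$ in the $l$-th tensor factor, for $c\neq0$, replaces $(q_{1l},q_{2l})$ by $(cq_{1l},cq_{2l})$. So we may assume $q_{1l}=1$ for every non-null colour. The corresponding $q_{2l}$ then generate a cyclic group of order $m$. Consequently $v_j$ depends only on $j\bmod m$, and it vanishes exactly when $m\mid j$. Also, $\mathfrak h$ acts by the adjoint action on the non-null factors and trivially on the others.

Choose a complement $N_j$ to $kv_j$ in $k^n$, depending only on $j\bmod m$. Take it to be the sum of all the null coordinates and a subspace of the non-null coordinates. Then
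$$N=\bigoplus_j\mathfrak g_j\otimes N_j$$
is an $\mathfrak h$-submodule of $\mathfrak g\otimes k^n$. Counting $\dim N_j$ in each residue class shows that
$$N\cong\mathfrak h\oplus\mathfrak g^{\oplus(n-1-z)}\oplus\mathfrak g_{\rm triv}^{\oplus z}.$$
If $m=\infty$, every $v_j$ is nonzero, and arbitrary complements $N_j$ give the same conclusion.

Symmetrization $\operatorname{Sym}N\to U(\mathfrak g\otimes k^n)$ is $\mathfrak h$-linear. It therefore extends to a $\mathfrak g$-module map
$$U(\mathfrak g)\otimes_{U(\mathfrak h)}\operatorname{Sym}N\to M_{\mathbf q}(\mathfrak g).$$
Put $\mathfrak p=\bigoplus_{v_j\ne0}\mathfrak g_j$, a complement of $\mathfrak h$ in $\mathfrak g$. By PBW, the associated graded map is the map $\operatorname{Sym}(\mathfrak p\oplus N)\to\operatorname{Sym}(\mathfrak g\otimes k^n)$ induced by $x\mapsto x\otimes v_{|x|}$ on $\mathfrak p$ and the inclusion on $N$. It is bijective by the choice of $N$. ∎

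**Proof of D(1) and of the "if" part of C.** For $m\ge2$, apply Lemma 3 to $\mathfrak g'=\mathfrak g_{\mathbf q'}$ with both parameter systems, and then Lemma 2 with $t=\infty$. When $m=\infty$, the module (7) does not depend on $z$.

For $m=1$ we have $\sigma_1=\sigma_2$. The opposite coproduct then also satisfies (1), so $\Delta$ is cocommutative. Hence $\mathfrak g_{\mathbf q}$ is abelian, and its graded dimensions do not depend on $\mathbf q$. ∎

We record two more consequences for $2\le m=m(\mathbf q)<\infty$.

**(a)** *In degrees $\le m$, $H_{\mathbf q}$ is isomorphic to any $n$-coloured member with $m=\infty$.* Indeed, in degrees $<m$ the module (7) is the free module $U(\mathfrak g)\otimes\operatorname{Sym}(\mathfrak g^{\oplus(n-1)})$. Apply Lemma 2 with $t=m$.

**(b)** *There is a graded Hopf surjection $H_{\mathbf q}\to H_{1,\zeta}$, where $\zeta\in k$ has order $m$.* The proof of Lemma 3 shows that such a $\zeta$ exists. The module $M_{1,\zeta}(\mathfrak g)\cong U(\mathfrak g)\otimes_{U(\mathfrak h)}\operatorname{Sym}\mathfrak h$ is a direct summand of (7). So Lemma 2 embeds $\mathfrak g_{1,\zeta}$ in $\mathfrak g_{\mathbf q}$, and we dualize.

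## 5. The degree of the first relation

Let $B$ be a connected graded coalgebra, finite-dimensional in each degree, with graded dual algebra $A$. Let $\nu(B)\le\infty$ be the least degree in which $\operatorname{Tor}^A_2(k,k)\ne0$. This is the least degree of a relation in a minimal presentation of $A$. We use the following standard facts.

* $\nu(B)=\infty$ if and only if $A$ is free, if and only if $B$ is cofree. This property does not depend on the grading, since it says that $\operatorname{Cotor}_B^2(k,k)=0$.
* Whether $\nu(B)>j$ depends only on $B_{\le j}$.
* If $A=U(\mathfrak g)$, then $\operatorname{Tor}^A_2(k,k)$ is the Chevalley–Eilenberg homology $H_2(\mathfrak g)$.

The next lemma extends Foissy's cofreeness theorem. A related filtration argument appears in [Ch].

**Lemma 4.** *The coalgebra $H^P_{CK}$ is cofree, and so is $H_{\mathbf q}$ when $m(\mathbf q)=\infty$.*

*Proof.* In the second case, by D(1), we may take $q_{11}=1$ and all other parameters zero. In both cases the algebra is $B=F_P(E)$ with $E=\operatorname{im}\lambda$. By (1), $k\oplus E$ is a left subcomodule, and the quotient comodule $E=(k\oplus E)/k$ has the form $B\otimes W$. Here $W=k$ in the first case and $W=B^{\otimes(n-1)}$ in the second, up to a degree shift.

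Filter $B/k$ by the number of factors from $E$. This is a filtration by subcomodules, with quotients $P(r)\otimes_{\Sigma_r}E^{\otimes r}$ for $r\ge1$. In characteristic zero, each quotient is a direct summand of the comodule $X=P(r)\otimes E^{\otimes r}$, whose coaction is induced by the coalgebra map $P(r)\otimes B^{\otimes r}\to B$.

Compose this coaction with the projection $\varepsilon\otimes\mathrm{id}:E\to W$ on the first copy of $E$. We get a comodule map
$$X\to B\otimes\big(P(r)\otimes W\otimes E^{\otimes(r-1)}\big).$$
By (3), it is the evident reordering of factors, plus terms of strictly smaller total degree in $E^{\otimes(r-1)}$. So it is bijective.

Dually, the augmentation ideal of $A=B^*$ has a filtration, finite in each degree, with projective quotients. It is therefore projective, and $\operatorname{Tor}_2^A(k,k)=0$. ∎

The next proof is the freeness argument of [MM], which does not need associativity. See [SW] for related results on quotients of cofree Hopf algebras.

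**Lemma 5.** *Let $\pi:B\to B'$ be a graded surjection of connected graded Hopf $P$-algebras, finite-dimensional in each degree. Suppose $B'$ is a commutative Hopf algebra on which $P$ acts through the counit $P\to\mathrm{Com}$. Then $\nu(B)\le\nu(B')$.*

*Proof.* Put $\delta=(\pi\otimes\mathrm{id})\Delta$ and $K=\{y\in B:\delta y=1\otimes y\}$. Choose a graded projection $r:B\to K$, and consider the $B'$-comodule map
$$\Theta=(\mathrm{id}\otimes r)\delta:B\to B'\otimes K.$$
A kernel element of least degree would lie in $K$, where $\Theta$ is injective. So $\Theta$ is injective.

Take $\mu\in P(2)$ with $\varepsilon(\mu)=1$. For homogeneous $x\in B$ and $y\in K$,
$$\Theta\mu(x,y)=\pi(x_1)\otimes r\mu(x_2,y)=\pi(x)\otimes y+(\text{terms of lower degree in }B').$$
By induction on the degree in $B'$, the map $\Theta$ is onto.

Thus $B^*$ is a free $B'^*$-module on generators of nonnegative degree. A minimal free resolution of $k$ over $B^*$ is then a free resolution over $B'^*$. Its term of homological degree two lives in degrees $\ge\nu(B)$. ∎

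## 6. Separating the members of the family

Let $n=1$, $\mathfrak g=\mathfrak g_{q_1,q_2}$, $M=M_{q_1,q_2}(\mathfrak g)$ and $m=m(q_1,q_2)$. The dimension of $\mathfrak g_j$ is the number of rooted trees with $j$ vertices. For $j=1,\dots,6$ these numbers are $1,1,2,4,9,20$.

Define $x\triangleright y=d^{-1}(x\cdot dy)$. By (6), this is a pre-Lie product whose commutator is the bracket:
$$x\triangleright y-y\triangleright x=[x,y],\qquad x\triangleright(y\triangleright w)=y\triangleright(x\triangleright w)+[x,y]\triangleright w.$$
Put $e=d^{-1}(1)$, $Lx=e\triangleright x$ and $Rx=x\triangleright e$. In any pre-Lie algebra with a chosen element $e$,
$$x\triangleright Ly=L(x\triangleright y)+[x,e]\triangleright y,\qquad x\triangleright Ry=y\triangleright Rx+R[x,y]. \tag{8}$$
For $x\in\mathfrak g_j$ we have $dRx=(q_1^j-q_2^j)x$. Hence
$$R\mathfrak g_m=0\qquad(m<\infty). \tag{9}$$

For $m\ge2$, the bijection (6) and Lemma 3 give
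$$w_j:=\dim(\mathfrak g/\mathfrak g\triangleright\mathfrak g)_{j+1}=\dim(M/\mathfrak gM)_j=\dim(\operatorname{Sym}\mathfrak h/\mathfrak h\cdot\operatorname{Sym}\mathfrak h)_j. \tag{10}$$
So $w_j=0$ when $j\geq1$ is not a multiple of $m$, and $w_m=\dim\mathfrak g_m$ for finite $m$. In particular, $e$ generates the pre-Lie algebra $\mathfrak g$ in degrees $\le m$.

**Lemma 6.** *If $4\le m<\infty$, then $H_2(\mathfrak g)$ is nonzero in degree $m+1$.*

*Proof.* Let $\mathfrak f$ be the free pre-Lie algebra on $e$. By [CL], $\mathfrak f_j$ has a basis indexed by rooted trees with $j$ vertices. The map $\mathfrak f\to\mathfrak g$ is onto in degrees $\le m$, hence bijective there. We construct $X\in\mathfrak f_m$ with
$$0\ne RX\in[\mathfrak f,\mathfrak f].$$

Put $a=m-1\ge3$, $\delta_i=L^{i-1}e$, $u_0=\delta_2$ and $u_{i+1}=[u_i,e]$. Work modulo $[\mathfrak f,\mathfrak f]$, where $x\triangleright y\equiv y\triangleright x$. The first identity in (8) gives
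$$\delta_a\triangleright\delta_2\equiv R\big(R\delta_a+[\delta_a,e]\big)$$
and, for $0\le i\le a-2$,
$$u_i\triangleright\delta_{a-i}\equiv R(u_i\triangleright\delta_{a-i-1})+u_{i+1}\triangleright\delta_{a-i-1}.$$
Sum the latter congruences and use $u_0\triangleright\delta_a\equiv\delta_a\triangleright\delta_2$. We obtain $RX\equiv0$ for
$$X=\sum_{i=0}^{a-2}u_i\triangleright\delta_{a-1-i}+u_{a-1}-R\delta_a-[\delta_a,e].$$

To see that $RX\ne0$, use the algebra with basis $e_1,e_2,\dots$ and product $e_i\triangleright e_j=(j-2)e_{i+j}$. It is pre-Lie, since
$$e_i\triangleright(e_j\triangleright e_l)-(e_i\triangleright e_j)\triangleright e_l=l(l-2)e_{i+j+l}$$
is symmetric in $i$ and $j$. Under $e\mapsto e_1$ we have
$$\delta_2\mapsto-e_2,\qquad\delta_i\mapsto0\ \ (i\ge3),\qquad u_i\mapsto(-1)^{i+1}i!\,e_{i+2}.$$
Also $e_i\triangleright e_2=0$. So only the terms $u_{a-2}\triangleright e$ and $u_{a-1}$ of $X$ survive, and
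$$RX\mapsto(-1)^{a+1}\big((a-2)!+(a-1)!\big)e_{m+1}\ne0 .$$

Choose $\omega\in(\bigwedge^2\mathfrak f)_{m+1}$ whose bracket is $RX$. By (9), its image in $\bigwedge^2\mathfrak g$ is a cycle. In degree $m+1$, the differential $\bigwedge^3\to\bigwedge^2$ involves only components of degree $\le m$, so it is the same for $\mathfrak f$ and $\mathfrak g$. If the image of $\omega$ were a boundary, then $\omega$ would be a boundary, and $RX$ would vanish. ∎

The small values of $m$ need a separate argument. Put $b_j=\dim(\mathfrak g/[\mathfrak g,\mathfrak g])_j$. This is the number of minimal generators of $U(\mathfrak g)$ in degree $j$.

**Lemma 7.** *The Lie algebra $\mathfrak g$ is abelian exactly when $m=1$. Moreover:*

* *if $m\le2$, then $b_5\ge5$;*
* *if $m=3$, then $b_5\le4$ and $b_7\ge22$;*
* *if $4\le m\le\infty$, then $b_5\le4$ and $b_7\le20$.*

*Proof.* For $m=1$ we saw that $\mathfrak g$ is abelian, so $b_5=9$. For $m\ge2$, put $y=d^{-1}(e)\in\mathfrak g_2$. Then
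$$d[e,y]=(q_1-q_2)e^2-(q_1^2-q_2^2)y,$$
which is nonzero by PBW.

*Lower bounds.* Since $[\mathfrak g,\mathfrak g]\subset\mathfrak g\triangleright\mathfrak g$, we have $b_{j+1}\ge w_j$. For $m=2$, formula (10) gives
$$w_4=\dim\mathfrak g_4+\dim\operatorname{Sym}^2\mathfrak g_2-\dim[\mathfrak g_2,\mathfrak g_2]=4+1-0=5.$$
For $m=3$, it gives
$$w_6=\dim\mathfrak g_6+\dim\operatorname{Sym}^2\mathfrak g_3-\dim[\mathfrak g_3,\mathfrak g_3]\ge20+3-1=22.$$

*Upper bounds.* Let $m\ge3$, and put
$$T=[\mathfrak g,\mathfrak g]+R\mathfrak g,\qquad Y=\{y:\mathfrak g\triangleright y\subset T\}=\{y:y\triangleright\mathfrak g\subset T\}.$$
Then $e\in Y$ and $L\mathfrak g\subset T$. By (8), $Y$ is stable under $L$ and $R$. Since $e$ generates $\mathfrak g$ in degrees $\le3$, it follows that $\mathfrak g_{\le3}\subset Y$.

Every product of total degree at most $7$ has a factor of degree at most $3$, and so lies in $T$. Hence
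$$b_{j+1}\le w_j+\dim R\mathfrak g_j\qquad(1\le j\le6).$$
If $j=m$, the right side equals $\dim\mathfrak g_j$, by (9) and (10). If $j$ is not a multiple of $m$, it is at most $\dim\mathfrak g_j$. Take $j=4$ when $m\ge3$, and $j=6$ when $m\ge4$. ∎

**End of the proof of Theorem C.** Theorem B and Lemma 4 give $\nu(H_{q_1,q_2})>m$ for finite $m$, and $\nu=\infty$ for $m=\infty$. By Lemma 6, $\nu=m+1$ for $4\le m<\infty$. Thus $\nu$ separates all the values $4\le m\le\infty$. Lemma 7 separates each of $m=1,2,3$ from all other values. ∎

**Proof of D(2) and D(3).** First, $H_{q_1,q_2}$ is not cofree for any finite $m$. For $m\ge4$ this is Lemma 6. For $m\le3$, note that the Hilbert series of a free algebra determines its numbers of generators. Cofreeness would therefore force the $b_j$ to equal those of $H_{CK}$, contrary to Lemma 7.

Now let $B$ be $H^P_{q_1,q_2}$ or $H_{\mathbf q}$. If $m=\infty$, then $B$ is cofree by Theorem B and Lemma 4. If $B=H_{\mathbf q}$ and $m=1$, its dual is a polynomial algebra on more than one generator, so $B$ is not cofree.

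In every remaining case, $B$ surjects onto a member $B'$ of the commutative two-parameter family with the same finite $m$. For $H_{\mathbf q}$ this is consequence (b) in §4. For $H^P_{q_1,q_2}$, regard $H_{q_1,q_2}$ as a $P$-algebra through $P\to\mathrm{Com}$ and use initiality. The resulting map is graded, so it commutes with the $\sigma_i$ and hence, by initiality again, with $\Delta$. It is onto because its image contains $1$ and is closed under products and $\lambda$.

Lemma 5 gives $\nu(B)\le\nu(B')<\infty$, so $B$ is not cofree. Together with Theorem B and Lemma 4, this proves D(2).

Finally, $\nu(B)>m$ by Lemma 4 combined with Theorem B or with consequence (a) in §4. For $m\ge4$ we conclude that $m<\nu(B)\le\nu(B')=m+1$. This proves D(3). ∎
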